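\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=26mm]{geometry}

\newtheorem{theorem}{THEOREM}[section]
\newtheorem{lemma}[theorem]{LEMMA}
\newtheorem{proposition}[theorem]{PROPOSITION}
\newtheorem{corollary}[theorem]{COROLLARY}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{DEFINITION}
\newtheorem{fact}[theorem]{FACT}
\newtheorem{example}[theorem]{EXAMPLE}
\newtheorem{problem}[theorem]{PROBLEM}

\newcommand{\ang}[1]{\langle #1\rangle}
\newcommand{\bod}{[d]}
\newcommand{\did}{\ang d}
\newcommand{\bdf}{[\neq]}
\newcommand{\di}{\Diamond}
\newcommand{\Var}{\mathsf{Var}}
\newcommand{\Lang}{\mathcal L}
\newcommand{\LU}{\Lang^{\forall}_{\Box}}
\newcommand{\LC}{\Lang^{\ang n}_{\bod}}
\newcommand{\KD}{\mathrm{KD4}^{\#}}
\newcommand{\SF}{\mathrm{S4}^{\#}}
\newcommand{\SU}{\mathrm{S4U}}
\newcommand{\Kud}{\mathrm{S4DT_1S}}
\newcommand{\DT}{\mathrm{DT_1}}
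\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\wh}{\widehat}
\newcommand{\step}[1]{\par\medskip\noindent\textbf{Step #1.}\ }
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\intr}{int}

\title{Strong completeness of modal logics over metric spaces:\\
counting, cardinality and components}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We axiomatise the modal logic of the coderivative and counting modalities over
every 0-dimensional dense-in-itself metric space, and show that the system is
strongly complete exactly when the space is not compact. This and a companion
result for the interior operator solve two problems of Goldblatt and Hodkinson.
We give a strongly complete infinitary system for the Cantor set, and find the
0-dimensional spaces for which strong completeness survives in uncountable
languages. For the interior operator with the universal modality we remove the
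assumption on dimension, and characterise all dense-in-themselves metric spaces
that admit a sound and strongly complete system.
\end{abstract}

\section{Introduction}

When $\Box$ is read as interior, a modal formula describes a subset of a
topological space. Under this reading, every dense-in-itself metric space has
the logic S4. This is due to McKinsey and Tarski \cite{MT} for separable spaces,
and to Rasiowa and Sikorski \cite{RS} in general.

That theorem concerns the consequences of finitely many formulas. A deductive
system is \emph{strongly complete} over a space $X$ if it derives all the
consequences over $X$ of an arbitrary set of formulas. Once the language can
speak about the whole space, the existence of a sound system with this property
depends on $X$. We are concerned here with exactly how it does so.

\subsection{Earlier work}

Strong completeness of S4 was proved by Gerhardt \cite{Ger} for the rationals,
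where he also treated richer languages, and by Kremer \cite{Kre} for all
dense-in-themselves metric spaces. Goldblatt and Hodkinson showed that adding the
universal modality $\forall$ makes it unattainable over compact locally connected
spaces \cite[corollary 9.5]{GH17}.

In \cite{GH} they turned to 0-dimensional dense-in-themselves metric spaces. They
proved that S4U is strongly complete over all of these. They also proved that
KD4U, the corresponding system for the coderivative $\bod$, is strongly complete
over all except the Cantor set. For the Cantor set they obtained a compactness
theorem for $\Box$ together with the counting modalities $\ang n$, and hence with
the difference modality $\bdf$.

Complete systems for $\bdf$ were already available. Kudinov's $\Kud$ serves for
$\Box$ over all these spaces \cite{Kud}, and Kudinov and Shehtman's $\DT$ serves
for $\bod$ over the separable ones \cite{KS}. Gatto \cite{Gat} had axiomatised
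$\bod$ with counting over the classes of T1 and of T3 spaces.

Problem 6.2 of \cite{GH} asks whether the four languages with $\bdf$ or $\ang n$
are compact over the non-compact 0-dimensional spaces, what their logics are, and
whether these logics vary with the space. Problem 6.3 asks for the counting
logics of the Cantor set. The same paper ends by asking about infinitary rules,
uncountable languages, and spaces that are not 0-dimensional.

\subsection{The results of this paper}

We solve both problems, with the outcome in table~\ref{tab:zero}, and give
answers in each of the three further directions.

\begin{table}[h]
\centering
\begin{tabular}{ccccl}
\hline
 & $\forall$ & $\bdf$ & $\ang n$ & strongly complete over\\
\hline
$\Box$ & S4U & $\Kud$ & $\SF$ & all the spaces\\
$\bod$ & KD4U & $\DT$ & $\KD$ & exactly the non-compact ones\\
\hline
\end{tabular}
\caption{Sound and complete systems for every 0-dimensional dense-in-itself
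metric space.}\label{tab:zero}
\end{table}

First let $X$ be a 0-dimensional dense-in-itself metric space, separable or not.
\begin{enumerate}
\item The systems $\KD$ and $\SF$ of \S\ref{ss:systems} are sound and complete
over $X$. If $X$ is not compact, then all six systems in the table are strongly
complete over $X$ (theorems~\ref{thm:KD} and~\ref{thm:SF},
corollary~\ref{cor:six}).

\item One infinitary rule, expressing the Bolzano--Weierstrass theorem, makes
$\KD$ strongly complete over the Cantor set (theorem~\ref{thm:cantor}).

\item Suppose that there are $\kappa>\omega$ atoms. Then strong completeness holds
iff every non-empty open subset of $X$ has at least $\kappa$ points, and $X$ has
a subspace whose non-empty open sets all have density at least $\kappa$
(theorem~\ref{thm:kappa}).
\end{enumerate}
Now let $X$ be any dense-in-itself metric space, and take the countable language
with $\Box$ and $\forall$.
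\begin{enumerate}
\setcounter{enumi}{3}
\item Some system is sound and strongly complete over $X$ iff $X$ maps
continuously onto a dense subset of every compact metric space that has no more
components than $X$, where all infinite numbers of components count as equal
(theorem~\ref{thm:main}).

\item S4U is strongly complete over $X$ iff $X$ maps continuously onto a dense
subset of the Cantor set. A compact $X$ admits a sound and strongly complete
system iff it has uncountably many components, and a locally connected $X$ does
so iff it has infinitely many. In particular $\R^n$ admits none, although some
connected spaces do (corollary~\ref{cor:main}).
\end{enumerate}
We do not obtain a classification like (4) for the five stronger languages; see
\S\ref{sec:end}.

Several ingredients are borrowed. Labelling a tree of open sets and taking limits
along its branches is Kremer's method \cite{Kre}, as developed in \cite{GH}. Trees
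with limits also underlie the work of \cite{BGL} on subalgebras of topological
closure algebras. Axioms for counting go back to Fine \cite{Fin}, and in view of
this and \cite{Gat} we claim no novelty for our individual axioms.

What we add is as follows. For (1), a type that may be realised only finitely
often is never needed above a root of a tree. For (2), infinitely many such roots
can be linked into a single tree, with errors that tend to zero. For (4), the
tree construction can be run on a continuous family of types all at once.

\section{Basic definitions}

\subsection{Topological and metric spaces}

We follow \cite{Eng} for general topology. Spaces are non-empty. We write
$\intr A$, $\cl A$ and $\did A$ for the interior, the closure and the set of limit
points of $A$. A space is \emph{dense in itself} if it has no isolated points, and
\emph{0-dimensional} if its clopen sets form a base. In a dense-in-itself metric
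space, non-empty open sets are infinite and discrete subspaces are nowhere dense.

In a metric space $(X,d)$, the open ball of radius $\varepsilon$ about $x$ is
$N_\varepsilon(x)$. A set is \emph{$\varepsilon$-sparse} if its distinct points
are at distance at least $\varepsilon$. Such a set has no limit points. Every
point of a set $A$ is at distance less than $\varepsilon$ from some point of any
maximal $\varepsilon$-sparse subset of $A$.

The Cantor set $\C=2^\omega$ is, up to homeomorphism, the only compact
0-dimensional dense-in-itself metric space. It maps continuously onto every
compact metric space. A \emph{continuum} is a compact connected metric space. We
say that $X$ \emph{maps densely into} $K$ if some continuous map $X\to K$ has
dense image.

We write $c(X)\in\{1,2,\ldots,\infty\}$ for the number of components of $X$, with
$\infty$ standing for any infinite number. For finite $n\geq1$, we have
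$c(X)\geq n$ iff $X$ has $n$ pairwise disjoint non-empty clopen subsets, and these
can then be chosen to partition $X$.

\subsection{Modal languages and their semantics}

Fix an infinite set $\Var$ of atoms. It is countable unless we say otherwise. We
consider six languages $\Lang^\alpha_\beta$. Each is built from $\Var$ using
$\top,\neg,\wedge$, an operator $\beta\in\{\Box,\bod\}$, and one of three choices
for $\alpha$: the operator $\forall$, the operator $\bdf$, or all the operators
$\ang n$ for $n<\omega$. The duals of $\Box,\bod,\forall,\bdf$ are
$\di,\did,\exists,\ang{\neq}$.

An assignment $h:\Var\to\wp(X)$ determines which formulas are true at each point
$x$ of a space $X$. Atoms and boolean connectives are treated as usual, and at $x$:
\begin{itemize}
\item $\Box\varphi$ is true iff $\varphi$ is true throughout some open
neighbourhood $O$ of $x$;
\item $\bod\varphi$ is true iff $\varphi$ is true throughout $O\setminus\{x\}$ for
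some such $O$;
\item $\forall\varphi$ is true iff $\varphi$ is true throughout $X$;
\item $\bdf\varphi$ is true iff $\varphi$ is true throughout $X\setminus\{x\}$;
\item $\ang n\varphi$ is true iff $\varphi$ is true at more than $n$ points of $X$.
\end{itemize}
In a Kripke model, $\Box$ and $\bod$ are instead interpreted by the accessibility
relation.

The formulas $\Box\varphi$, $\forall\varphi$ and $\ang{\neq}\varphi$ are
topologically equivalent to $\varphi\wedge\bod\varphi$, $\varphi\wedge\bdf\varphi$
and $\ang1\varphi\vee(\neg\varphi\wedge\ang0\varphi)$, respectively. So $\LU$
translates into each of the six languages, and each of them translates into $\LC$.

A set of formulas is \emph{satisfiable in $X$} if under some assignment all its
members are true at a single point. We write $\Sigma\models_X\varphi$ if
$\Sigma\cup\{\neg\varphi\}$ is not satisfiable in $X$.

\subsection{Strong completeness and compactness}

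Apart from the one in \S\ref{sec:cantor}, deductive systems are finitary:
$\Sigma\vdash\varphi$ means that $\bigwedge\Sigma_0\to\varphi$ is a theorem for
some finite $\Sigma_0\subseteq\Sigma$. A system is \emph{sound} over $X$ if its
theorems are true everywhere under all assignments. It is \emph{complete} over $X$
if every finite consistent set is satisfiable in $X$, and \emph{strongly complete}
if every consistent set is.

A language is \emph{compact over $X$} if a set of its formulas is satisfiable in
$X$ whenever all its finite subsets are. Compactness passes to any language that
translates into the given one. The next fact is immediate.

\begin{fact}\label{fact:compact}
A sound and complete system over $X$ is strongly complete over $X$ iff its
language is compact over $X$.
\end{fact}

\subsection{Deductive systems}\label{ss:systems}

The systems defined here are given by axiom schemes. Each contains the
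tautologies and the S5 axioms for $\forall$. The rules are modus ponens and
generalisation for $\forall$.

The system $\SU=\SU_\infty$ for $\LU$ adds the S4 axioms for $\Box$ and
$\forall\varphi\to\Box\varphi$. For finite $c\geq1$, the system $\SU_c$ further
adds
\begin{equation}\label{e:comp}
\neg\Big(\bigwedge_{i\leq c}\big(\exists\varphi_i\wedge
\forall(\di\varphi_i\to\Box\varphi_i)\big)\wedge
\bigwedge_{i<j\leq c}\forall\neg(\varphi_i\wedge\varphi_j)\Big).
\end{equation}
This forbids $c+1$ disjoint non-empty clopen sets, so $\SU_c$ is sound over $X$
when $c(X)\leq c$. The system $\SU_1$ is equivalent to Shehtman's S4UC \cite{She}.

In the counting languages, $\forall\varphi$ abbreviates $\neg\ang0\neg\varphi$.
Put $\exists_0\varphi=\top$ and $\exists_{n+1}\varphi=\ang n\varphi$. The
\emph{counting axioms} are, for $n<\omega$:
\begin{enumerate}
\item[C1.] $\forall(\varphi\to\psi)\to(\ang n\varphi\to\ang n\psi)$,
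\item[C2.] $\ang{n+1}\varphi\to\ang n\varphi$,
\item[C3.] $\ang n\varphi\to\forall\ang n\varphi$,
\item[C4.] $\exists_n\varphi\leftrightarrow\bigvee_{i+j=n}
\big(\exists_i(\varphi\wedge\psi)\wedge\exists_j(\varphi\wedge\neg\psi)\big)$.
\end{enumerate}
The system $\KD$ for $\LC$ has the counting axioms, the K axiom for $\bod$, and
\[
\did\top,\qquad \bod\varphi\to\bod\bod\varphi,\qquad
\forall\varphi\to\bod\varphi,\qquad \did\varphi\to\ang n\varphi\quad(n<\omega).
\]
The system $\SF$ for $\Lang^{\ang n}_\Box$ has the counting axioms, the axioms of
S4U, and
\[
\Box\varphi\to\ang n\varphi,\qquad
(\di\varphi\wedge\neg\varphi)\to\ang n\varphi\qquad(n<\omega).
\]
Both are sound over every dense-in-itself metric space, because finite sets there
have no limit points and no interior.

\section{Types and labellings}\label{sec:types}

In this section $\Var$ may have any infinite cardinality. Take one of the systems
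$\SU_c$, $\SF$, $\KD$. Write $\blacksquare$ for its topological operator $\Box$ or
$\bod$, and $\blacklozenge$ for the dual. Fix a maximal consistent set $\Theta$.

A \emph{type} is a maximal consistent set that includes
$\{\varphi:\forall\varphi\in\Theta\}$. Let $S$ be the set of types, with the
topology generated by the sets $\wh\varphi=\{\Gamma\in S:\varphi\in\Gamma\}$. Put
$\Gamma\mathrel R\Delta$ iff
$\{\varphi:\blacksquare\varphi\in\Gamma\}\subseteq\Delta$, and write
$R(\Gamma)=\{\Delta\in S:\Gamma\mathrel R\Delta\}$. We use these standard
properties of canonical models (see \cite{BRV}).

\begin{fact}\label{fact:types}
\begin{enumerate}
\item $S$ is a compact Hausdorff space whose clopen sets are the $\wh\varphi$. If
$\Var$ is countable, then $S$ is homeomorphic to a closed subset of $[0,1]$.
\item $\Theta\in S$. For every type $\Gamma$, we have $\forall\varphi\in\Gamma$ iff
$\wh\varphi=S$.
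\item $R$ is transitive and closed in $S\times S$, and each $R(\Gamma)$ is
non-empty. If $\blacksquare=\Box$, then $R$ is reflexive.
\item $\blacklozenge\varphi\in\Gamma$ iff $R(\Gamma)$ meets $\wh\varphi$.
\end{enumerate}
\end{fact}

So if $\Gamma\mathrel R\Delta$, then $\blacksquare$-formulas pass from $\Gamma$ to
$\Delta$ and $\blacklozenge$-formulas pass from $\Delta$ to $\Gamma$. Also, every
sequence $(\Gamma_n)$ of types has a cluster point. Each formula in the cluster
point belongs to infinitely many $\Gamma_n$, and the cluster point lies in every
closed set that contains all but finitely many $\Gamma_n$.

\subsection{Counting}

For the systems $\SF$ and $\KD$, define
\[
\mu(\varphi)=\sup\{n:\exists_n\varphi\in\Theta\}\in\omega\cup\{\infty\},\qquad
S_\infty=\{\Gamma\in S:\mu(\varphi)=\infty\text{ for all }\varphi\in\Gamma\}.
\]

\begin{lemma}\label{lem:mu}
\begin{enumerate}
\item For every type $\Gamma$, we have $\ang n\varphi\in\Gamma$ iff
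$\mu(\varphi)>n$.
\item $\mu(\varphi)$ depends only on $\wh\varphi$. As a function of clopen sets,
$\mu$ is finitely additive and vanishes only on $\emptyset$, and $\mu(S)=\infty$.
\item If $\mu(\varphi)<\infty$, then $\wh\varphi$ is a finite set of isolated
points of $S$. Otherwise $\wh\varphi$ meets $S_\infty$.
\item For $\KD$, we have $R(\Gamma)\subseteq S_\infty$ for every type $\Gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
By C3 and fact~\ref{fact:types}(2), all types contain the same formulas
$\ang n\varphi$. With C2 this gives (1).

If $\wh\varphi\subseteq\wh\psi$, then $\mu(\varphi)\leq\mu(\psi)$ by C1. Axiom C4
gives $\mu(\varphi)=\mu(\varphi\wedge\psi)+\mu(\varphi\wedge\neg\psi)$. Next,
$\wh\varphi=\emptyset$ iff $\forall\neg\varphi\in\Theta$, iff
$\mu(\neg\neg\varphi)=0$. Both systems prove every $\ang n\top$. This gives (2).

By (2), a clopen set of measure $k<\infty$ has at most $k$ points, and so they are
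isolated. A clopen set that misses $S_\infty$ is covered by clopen sets of finite
measure, hence by finitely many of them. This gives (3).

Finally, if $\varphi\in\Delta\in R(\Gamma)$, then $\did\varphi\in\Gamma$, and the
last axiom of $\KD$ yields $\mu(\varphi)=\infty$.
\end{proof}

A \emph{census} is a family $(\Gamma_i:i\in I)$ of types in which $\Theta$ occurs,
and in which every formula $\varphi$ belongs to $\Gamma_i$ for exactly
$\mu(\varphi)$ indices $i$. When $\mu(\varphi)=\infty$ this means infinitely many
indices.

There is a census with $\omega\leq|I|\leq|\Var|$. To get one, list each
$\Gamma\notin S_\infty$ exactly $\mu(\{\Gamma\})$ times. For each $\varphi$ with
$\mu(\varphi)=\infty$, list some type in $\wh\varphi\cap S_\infty$ a countably
infinite number of times. Add $\Theta$ if it is not yet listed. Note that
\emph{adding types from $S_\infty$ to a census gives another census.}

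\subsection{Faithful labellings}

\begin{definition}
Let $G$ be an open subset of a space $X$, and let $f:G\to S$. Write
$f_\varphi=\{x\in G:\varphi\in f(x)\}$. In the case $\blacksquare=\bod$, we call
$f$ \emph{faithful at $x\in G$} if, for every $\varphi$:
\begin{description}
\item[forth:] if $\bod\varphi\in f(x)$, then $O\setminus\{x\}\subseteq f_\varphi$
for some open neighbourhood $O$ of $x$;
\item[back:] if $\did\varphi\in f(x)$, then $x\in\did f_\varphi$.
\end{description}
In the case $\blacksquare=\Box$, forth says that $\Box\varphi\in f(x)$ implies
$x\in\intr f_\varphi$, and back says that $\di\varphi\in f(x)$ implies
$x\in\cl f_\varphi$. We call $f$ \emph{faithful} if it is faithful at every point
of $G$.
\end{definition}

\begin{lemma}[truth lemma]\label{lem:truth}
Let $f:X\to S$ be faithful, and let $\Phi$ be a set of formulas closed under
subformulas. For $\LU$, assume that $f(X)$ is dense in $S$. For the counting
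languages, assume that whenever $\ang n\varphi\in\Phi$, we have $|f_\varphi|>n$ iff
$\mu(\varphi)>n$. Then under the assignment $p\mapsto f_p$, each $\varphi\in\Phi$
is true at exactly the points of $f_\varphi$.
\end{lemma}

\begin{proof}
We use induction on $\varphi$. Atoms and boolean connectives present no
difficulty. If $\blacksquare\varphi\in f(x)$, then $\blacksquare\varphi$ is true
at $x$ by forth. If not, then $\blacklozenge\neg\varphi\in f(x)$, and
$\blacksquare\varphi$ is false at $x$ by back. For $\forall\varphi$, use
fact~\ref{fact:types}(2): by density, $\wh\varphi=S$ iff $f_\varphi=X$. For
$\ang n\varphi$, use lemma~\ref{lem:mu}(1).
\end{proof}

\section{0-dimensional spaces with $\ang n$ and $\bod$}\label{sec:zero}

Throughout this section, $X$ is a 0-dimensional dense-in-itself metric space. We
give the main construction for an arbitrary infinite $\kappa=|\Var|$, since it
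will be used again in \S\ref{sec:kappa}.

\subsection{Topology}

The first lemma is a variant of \cite[lemma 4.3]{GH}.

\begin{lemma}\label{lem:sep}
Let $G\subseteq X$ be open, let $D\subseteq G$ have no limit point in $G$, and let
$\varepsilon>0$. There are pairwise disjoint clopen subsets $V_x$ of $X$, for
$x\in D$, such that $x\in V_x\subseteq G$, each $V_x$ has diameter less than
$\varepsilon$, and $G\setminus\bigcup_{x\in D}V_x$ is open.
\end{lemma}

\begin{proof}
We may assume that $D\neq\emptyset$. For $x\in D$, choose $r_x>0$ with
$d(x,y)\geq4r_x$ for all $y\in D\setminus\{x\}$. Choose a clopen neighbourhood
$V_x\subseteq G\cap N_{r_x}(x)$ of $x$ with diameter less than $\varepsilon$. For
distinct $x,y\in D$ we have $d(x,y)\geq2(r_x+r_y)$, so $V_x\cap V_y=\emptyset$.

Let $z\in G\setminus\bigcup_xV_x$, and put $\delta=d(z,D)>0$. If $N_{\delta/2}(z)$
meets $V_x$, then $r_x>\delta/2$. If it also meets $V_y$ with $y\neq x$, then
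$d(x,y)<\delta+r_x+r_y<2(r_x+r_y)$, which is impossible. So this ball meets at most
one $V_x$. As that set is closed, $z$ is interior to $G\setminus\bigcup_xV_x$.
\end{proof}

The second is a case of Ceder's resolvability theorem \cite{Ced}. We recall the
proof.

\begin{lemma}\label{lem:res}
If every non-empty open subset of $X$ has at least $\kappa$ points, then every
non-empty open $G\subseteq X$ can be partitioned into $\kappa$ sets that are dense
in $G$.
\end{lemma}

\begin{proof}
Call a non-empty open set $U$ \emph{even} if all its non-empty open subsets have
cardinality $|U|$. Every non-empty open set includes an even one. So a maximal
disjoint family of even subsets of $G$ has dense union in $G$, and it suffices to
find $\kappa$ disjoint dense subsets of an even set $U$.

The metric space $U$ has a base of at most $|U|$ non-empty sets, each of size
$|U|\geq\kappa$. By transfinite recursion of length at most $|U|$, choose distinct
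points $x_{B,\xi}\in B$ for all basic sets $B$ and all $\xi<\kappa$. For each
$\xi$, the points $x_{B,\xi}$ form a dense subset of $U$.
\end{proof}

\begin{definition}\label{def:core}
A non-empty set $Y\subseteq X$ is a \emph{$\kappa$-core} if, for each $y\in Y$ and
each open neighbourhood $V$ of $y$, there is $D\subseteq(V\cap Y)\setminus\{y\}$
such that $\did D=\{y\}$ and $D$ can be partitioned into $\kappa$ sets that each
have $y$ as a limit point.
\end{definition}

The space $X$ itself is an $\omega$-core: take for $D$ a sequence converging to $y$.

\subsection{Logic}

We use the notation of \S\ref{sec:types} for the system $\KD$.

\begin{proposition}\label{prop:forest}
Suppose that every non-empty open subset of $X$ has at least $\kappa=|\Var|$
points, and let $Y$ be a $\kappa$-core. Let $Z\subseteq Y$ have no limit point in
$X$, and let a type $\Gamma_z$ be given for each $z\in Z$. Then there is a faithful
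$f:X\to S$ with $f(z)=\Gamma_z$ for $z\in Z$, and $f(x)\in S_\infty$ for
$x\notin Z$.
\end{proposition}

\begin{proof}
We build a forest whose roots are the points of $Z$, and fill the gaps that it
leaves.

\step1 We show that for every type $\Gamma$ and non-empty open $G\subseteq X$,
there is a faithful map $G\to R(\Gamma)$.

Consider the non-empty closed sets $F\subseteq R(\Gamma)$ such that
$R(\Delta)\subseteq F$ for all $\Delta\in F$. One of them is $R(\Gamma)$, so by
compactness and Zorn's lemma there is a minimal one, $F$. Minimality gives
$R(\Delta)=F$ for every $\Delta\in F$.

There are $\kappa$ formulas. So by lemma~\ref{lem:res} there is $f:G\to F$ such
that $f_\varphi$ is dense in $G$ whenever $\wh\varphi$ meets $F$. If
$\bod\varphi\in f(x)$, then $F\subseteq\wh\varphi$, so $f_\varphi=G$. If
$\did\varphi\in f(x)$, then $f_\varphi$ is dense in $G$, so $x\in\did f_\varphi$.
Thus $f$ is faithful.

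\step2 We construct a forest whose nodes are points of $Y$. Each node $t$ will
have a type $\Gamma_t$ and a clopen neighbourhood $V_t$. The nodes of level $0$ are
the points of $Z$, with their given types. Their neighbourhoods come from
lemma~\ref{lem:sep} with $G=X$, so the set $O_*=X\setminus\bigcup_{z\in Z}V_z$ is
open.

Let $t$ be a node of level $n$. Its children are the points of a set
$D_t\subseteq(V_t\cap Y)\setminus\{t\}$ as in definition~\ref{def:core}. Using the
$\kappa$ parts of $D_t$, give the children types $\Gamma_s\in R(\Gamma_t)$ in such
a way that
\begin{equation}\label{e:wit}
\did\varphi\in\Gamma_t\quad\Longrightarrow\quad
t\in\did\{s\in D_t:\varphi\in\Gamma_s\}.
\end{equation}
Apply lemma~\ref{lem:sep} to $G=V_t\setminus\{t\}$ and $D_t$. This gives disjoint
clopen sets $V_s\subseteq V_t\setminus\{t\}$ for $s\in D_t$, of diameter less than
$2^{-n}$, such that $O_t=V_t\setminus(\{t\}\cup\bigcup_{s\in D_t}V_s)$ is open.

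\step3 Each $x\in X$ falls under exactly one of the following cases, and we define
$f(x)$ accordingly.
\begin{itemize}
\item If $x$ is a node, put $f(x)=\Gamma_x$.
\item On each non-empty $O_t$, let $f$ be a faithful map into $R(\Gamma_t)$, as in
step~1. On $O_*$, use a faithful map into $R(\Theta)$.
\item Otherwise there is a unique branch $t_0,t_1,\ldots$ with
$x\in\bigcap_nV_{t_n}$. Let $f(x)$ be a cluster point of $(\Gamma_{t_n})$.
\end{itemize}
Since $R$ is transitive and $R(\Gamma_t)$ is closed, we have
\begin{equation}\label{e:above}
f(y)\in R(\Gamma_t)\quad\text{for every node $t$ and every }y\in V_t\setminus\{t\}.
\end{equation}
By lemma~\ref{lem:mu}(4), $f(x)\in S_\infty$ for all $x\notin Z$.

\step4 The map $f$ is faithful on the open sets $O_*$ and $O_t$ by construction. It
is faithful at the nodes by \eqref{e:above} and \eqref{e:wit}. It remains to
consider a point $x$ belonging to a branch $t_0,t_1,\ldots$.

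If $\bod\varphi\in f(x)$, then $\bod\varphi\in\Gamma_{t_n}$ for some $n$. By
\eqref{e:above}, the neighbourhood $V_{t_{n+1}}$ of $x$ is included in $f_\varphi$.

If $\did\varphi\in f(x)$, then by \eqref{e:above}, $\did\varphi\in\Gamma_{t_n}$ for
every $n$. So each $t_n$ has a child in $f_\varphi$. These children converge to
$x$, and they differ from $x$, which is not a node. Hence $x\in\did f_\varphi$.
\end{proof}

For the rest of the section, $\Var$ is countable. The first hypothesis of the
proposition then holds automatically, and we take $Y=X$.

\begin{theorem}\label{thm:KD}
The system $\KD$ is sound and complete over $X$. It is strongly complete over $X$
iff $X$ is not compact.
\end{theorem}

\begin{proof}
Let $\Sigma$ be consistent. Extend it to a maximal consistent set $\Theta$, and
take a census $(\Gamma_i:i<\omega)$.

Suppose that $X$ is not compact. Then there are distinct points $z_i\in X$, for
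$i<\omega$, that form a set with no limit point. Proposition~\ref{prop:forest}
gives a faithful $f$ with $f(z_i)=\Gamma_i$ and with all other values in
$S_\infty$. So $(f(x):x\in X)$ is a census. The truth lemma applies to all formulas,
and $\Sigma$ is true at any point labelled $\Theta$.

Now let $X$ be arbitrary and $\Sigma$ finite. Let $\Phi$ be the set of subformulas
of members of $\Sigma$. Choose a finite $J\subseteq\omega$ that contains an index
of $\Theta$ and, for each $\ang n\varphi\in\Phi$ with $\mu(\varphi)>n$, at least
$n+1$ indices $i$ with $\varphi\in\Gamma_i$. Apply the proposition to distinct
points $z_i$ with types $\Gamma_i$, for $i\in J$.

Let $\ang n\varphi\in\Phi$. If $\mu(\varphi)>n$, then $|f_\varphi|>n$. If
$\mu(\varphi)\leq n$, then $\wh\varphi$ misses $S_\infty$, so
$f_\varphi=\{z_i:i\in J,\ \varphi\in\Gamma_i\}$ has at most $n$ points. The truth
lemma therefore applies to $\Phi$, and $\Sigma$ is satisfiable in $X$.

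Finally, $\Lang^\forall_{\bod}$ is not compact over the Cantor set
\cite[theorem 5.1]{GH}. So by fact~\ref{fact:compact}, strong completeness fails
when $X$ is compact.
\end{proof}

\begin{theorem}\label{thm:SF}
The system $\SF$ is sound and strongly complete over $X$.
\end{theorem}

\begin{proof}
Let $\Theta$ be maximal $\SF$-consistent, and now take $S$, $R$ and $\mu$ for
$\SF$. We show that $\Theta$ is $\KD$-consistent when $\Box\varphi$ is read as
$\varphi\wedge\bod\varphi$. First,
\begin{equation}\label{e:T1}
\text{if $\Gamma\mathrel R\Delta$ and $\Delta\notin S_\infty$, then $\Gamma=\Delta$.}
\end{equation}
Indeed, $\{\Delta\}=\wh\psi$ for some $\psi$ with $\mu(\psi)<\infty$. We have
$\di\psi\in\Gamma$, so $\psi\in\Gamma$ by the axioms
$(\di\psi\wedge\neg\psi)\to\ang n\psi$.

Next, every $R(\Gamma)$ meets $S_\infty$. If $\Gamma\in S_\infty$, this holds by
reflexivity. Otherwise $\{\Gamma\}=\wh\psi$ with $\mu(\psi)<\infty$, so
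$\Box\psi\notin\Gamma$ by the axioms $\Box\psi\to\ang n\psi$. Then $R(\Gamma)$ has a
member other than $\Gamma$, and \eqref{e:T1} puts that member in $S_\infty$.

Define a Kripke model whose worlds are pairs $(\Gamma,i)$. Here $i<\omega$ if
$\Gamma\in S_\infty$, and $i<\mu(\{\Gamma\})$ otherwise. The atoms true at
$(\Gamma,i)$ are those in $\Gamma$. Interpret $\bod$ by letting $(\Gamma,i)$ see
$(\Delta,j)$ iff $\Delta\in R(\Gamma)\cap S_\infty$.

This relation is transitive and serial. Permuting the second coordinates over a
fixed type is an automorphism of the model. So a formula true at a world that is
seen is true at infinitely many worlds. Hence all theorems of $\KD$ are true at all
worlds.

By induction, an $\Lang^{\ang n}_\Box$-formula is true at $(\Gamma,i)$ iff it
belongs to $\Gamma$. The case of $\Box$ uses
$R(\Gamma)=\{\Gamma\}\cup(R(\Gamma)\cap S_\infty)$, which follows from
\eqref{e:T1}. The case of $\ang n$ uses lemma~\ref{lem:mu}. So $\Theta$ is true at
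$(\Theta,0)$, and it is $\KD$-consistent.

By theorem~\ref{thm:KD}, $\SF$ is complete over $X$, and strongly so if $X$ is not
compact. Over the Cantor set, $\Lang^{\ang n}_\Box$ is compact by
\cite[theorem 5.13]{GH}, and fact~\ref{fact:compact} applies.
\end{proof}

\begin{corollary}\label{cor:six}
In each of the six languages, all 0-dimensional dense-in-themselves metric spaces
have the same logic. If $X$ is not compact, then all six languages are compact over
$X$, and $\Kud$ and $\DT$ are sound and strongly complete over $X$.
\end{corollary}

\begin{proof}
Each language translates into $\LC$, so the assertions about logics and compactness
follow from theorem~\ref{thm:KD}. The systems $\Kud$ and $\DT$ are sound and
complete over the rationals, in $\Lang^{\bdf}_\Box$ and $\Lang^{\bdf}_{\bod}$
respectively \cite{Kud,KS}. So they are sound and complete over $X$, and
fact~\ref{fact:compact} applies.
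\end{proof}

\section{An infinitary rule for the Cantor set}\label{sec:cantor}

Every infinite subset of $\C$ has a limit point. We show that this is the only
obstacle to strong completeness of $\KD$ over $\C$. Consider the rule
\[
\text{BW:}\qquad\text{from $\psi\to\ang n\varphi$ for all $n<\omega$, infer }
\psi\to\exists\did\varphi.
\]
For $\Sigma\subseteq\LC$, let $\overline\Sigma$ be the least set that includes
$\Sigma$ and the theorems of $\KD$, and is closed under modus ponens and BW.

\begin{theorem}\label{thm:cantor}
For every $\Sigma\cup\{\theta\}\subseteq\LC$, we have $\Sigma\models_\C\theta$ iff
$\theta\in\overline\Sigma$.
\end{theorem}

\begin{proof}
The formulas true at a point of $\C$ under an assignment are closed under both
rules. This gives one direction. For the other, assume that
$\theta\notin\overline\Sigma$. Enumerate all formulas as
$\varphi_0,\varphi_1,\ldots$.

\step1 We choose $\Theta$ by the usual Rasiowa--Sikorski argument. Call $\chi$
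\emph{possible} if $\neg\chi\notin\overline\Sigma$. Then $\chi_0=\neg\theta$ is
possible. If $\chi_k$ is possible, then so is one of the formulas
\[
\chi_k\wedge\exists\did\varphi_k,\qquad
\chi_k\wedge\neg\ang n\varphi_k\quad(n<\omega),
\]
since otherwise BW would put $\neg\chi_k$ into $\overline\Sigma$. Let $\chi_{k+1}$
be such a formula. The set $\Sigma\cup\{\chi_k:k<\omega\}$ is $\KD$-consistent.
Extend it to a maximal consistent set $\Theta$. In the notation of
\S\ref{sec:types}, $\mu(\varphi)=\infty$ now implies
$\wh{\did\varphi}\neq\emptyset$.

It follows that \emph{each $\Delta\in S_\infty$ lies in some $R(\Gamma)$.} For the
closed sets $\wh{\did\varphi}$, with $\varphi\in\Delta$, have the finite
intersection property, and any $\Gamma$ in their intersection will do.

\step2 Write $\Gamma\mathrel{R_k}\Delta$ if, for all $l<k$,
$\bod\varphi_l\in\Gamma$ implies $\varphi_l\wedge\bod\varphi_l\in\Delta$. Then
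$R\subseteq R_{k+1}\subseteq R_k\subseteq R_0=S\times S$. Take a census
$(\Gamma_i:i<\omega)$. We claim that for each $k$, all but finitely many $i$
satisfy $\Gamma_j\mathrel{R_k}\Gamma_i$ for some $j<i$.

The set $R_k(\Gamma)$ is clopen, and depends only on which of
$\bod\varphi_0,\ldots,\bod\varphi_{k-1}$ belong to $\Gamma$. The census meets every
non-empty clopen set. So there is $m$ such that every $R_k(\Gamma)$ equals
$R_k(\Gamma_j)$ for some $j<m$. By step~1, the clopen set
$\bigcup_{j<m}R_k(\Gamma_j)$ includes $S_\infty$. Its complement therefore has
finite measure, and contains $\Gamma_i$ for only finitely many $i$. This proves the
claim.

For $i\geq1$, let $k_i$ be the largest $k\leq i$ such that
$\Gamma_j\mathrel{R_k}\Gamma_i$ for some $j<i$, and let $\pi(i)$ be such a $j$. By
the claim, $k_i\to\infty$.

\step3 Begin with the tree on $\omega$ that has root $0$ and parent map $\pi$, with
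node $i$ labelled $\Gamma_i$. Give each node $t$ a countably infinite set of new
children, labelled by types in $R(\Gamma_t)$, so that each $\varphi$ with
$\did\varphi\in\Gamma_t$ belongs to infinitely many of their labels. Do the same for
the new nodes, and continue for $\omega$ rounds.

The resulting tree can be identified with $\omega^{<\omega}$. It has these
properties:
\begin{enumerate}
\item[(a)] for each $k$, all but finitely many pairs of a node $t$ and a child $s$
of $t$ satisfy $\Gamma_t\mathrel{R_k}\Gamma_s$;
\item[(b)] if $\did\varphi\in\Gamma_t$, then $\varphi\in\Gamma_s$ for infinitely
many children $s$ of $t$;
\item[(c)] the labels form a census.
\end{enumerate}
Property (c) holds because the new labels lie in $S_\infty$.

\step4 Identify $\omega^{\leq\omega}$ with $\C$ by the bijection
$(n_0,n_1,\ldots)\mapsto0^{n_0}10^{n_1}1\cdots$, where the image of a finite
sequence is padded with zeros. For $t\in\omega^{<\omega}$, let $V_t$ be the set of
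sequences extending $t$, including $t$ itself. A finite sequence $t$ has the
neighbourhood base $\{t\}\cup\bigcup_{j\geq m}V_{tj}$, for $m<\omega$. An infinite
sequence $x$ has the neighbourhood base $V_{x|n}$, for $n<\omega$.

Put $f(t)=\Gamma_t$ for finite $t$. For infinite $x$, let $f(x)$ be a cluster point
of $(\Gamma_{x|n})$. If $\mu(\varphi)<\infty$, then only finitely many nodes have
$\varphi$ in their labels, so none of these cluster points contains $\varphi$. Hence
$(f(x):x\in\C)$ is a census.

To check forth, fix $l$. Call a non-root node $s$ \emph{good} if, for every node
$u\in V_s$, the label of the parent of $u$ is $R_{l+1}$-related to $\Gamma_u$. By
(a), all but finitely many nodes are good. Suppose that $\bod\varphi_l\in\Gamma_t$
and that $s$ is a good child of $t$. By induction, $\varphi_l\wedge\bod\varphi_l$
belongs to the label of every node in $V_s$. It then belongs to the cluster points
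too, so $V_s\subseteq f_{\varphi_l}$.

This gives forth at a node $t$, since all but finitely many of its children are
good. If $x$ is infinite and $\bod\varphi_l\in f(x)$, then
$\bod\varphi_l\in\Gamma_{x|n}$ for infinitely many $n$. Choosing such an $n$ with
$x|(n+1)$ good gives forth at $x$.

Back holds at nodes by (b). If $x$ is infinite and $\did\varphi\in f(x)$, then for
infinitely many $n$, the node $x|n$ has a child in $f_\varphi$. So
$x\in\did f_\varphi$.

Thus $f$ is faithful. By the truth lemma, $\Sigma\cup\{\neg\theta\}$ is true at any
point labelled $\Theta$.
\end{proof}

\section{Uncountably many atoms}\label{sec:kappa}

Strong completeness for uncountable languages has recently been studied in
provability logic \cite{GSZ}. In the present setting it has an exact description.
The \emph{density} of a space is the least cardinality of a dense subset.

\begin{theorem}\label{thm:kappa}
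Let $|\Var|=\kappa>\omega$, and let $X$ be a 0-dimensional dense-in-itself metric
space. The following are equivalent.
\begin{enumerate}
\item $\KD$ is strongly complete over $X$.
\item $\LU$ is compact over $X$.
\item Every non-empty open subset of $X$ has at least $\kappa$ points, and $X$ has a
subspace $Y$ all of whose non-empty open subsets have density at least $\kappa$.
\end{enumerate}
Hence either all six languages are compact over $X$ or none is.
\end{theorem}

\begin{proof}
By soundness, (1) makes all six languages compact, and compactness of any one of
them implies (2).

Assume (2). Using distinct atoms, with $\xi\neq\eta$ ranging over $\kappa$ and $s$
over $\kappa^{<\omega}$, put
\begin{align*}
\Sigma_1&=\{\forall\di r_\xi,\ \forall\neg(r_\xi\wedge r_\eta)\},\\
\Sigma_2&=\{p_\emptyset\}\cup\{\forall(p_s\to\di p_{s\xi}),\
\forall(p_s\to\Box q_s),\ \forall\neg(q_{s\xi}\wedge q_{s\eta})\}.
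\end{align*}
The set $\Sigma_1$ is true in a Kripke model consisting of one cluster of $\kappa$
worlds. The set $\Sigma_2$ is true at the root of $(\kappa^{<\omega},\subseteq)$,
with $p_s$ true only at $s$ and $q_s$ true at the extensions of $s$. So both sets are
S4U-consistent. As S4U is complete over $X$ \cite[corollary 5.15]{GH}, their finite
subsets are satisfiable in $X$. By (2), so are $\Sigma_1$ and $\Sigma_2$.

From $\Sigma_1$ we get $\kappa$ disjoint dense subsets of $X$, and hence the first
half of (3). Let $h$ satisfy $\Sigma_2$, and put $Y=\bigcup_sh(p_s)$. An open set $O$
that meets $h(p_s)$ meets every $h(p_{s\xi})$. So the $\kappa$ disjoint relatively
open sets $O\cap Y\cap\intr h(q_{s\xi})$ are all non-empty. This gives the second
half.

Assume (3). We claim that for each open $V\subseteq X$ meeting $Y$, the set $V\cap Y$
has a subset of size $\kappa$ with no limit point in $X$. Take a maximal
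$2^{-n}$-sparse subset of $V\cap Y$ for each $n$. Their union is dense in $V\cap Y$,
so it has size at least $\kappa$. If $\kappa$ has uncountable cofinality, one of them
has size at least $\kappa$, and the claim follows.

In any case, this argument gives sparse subsets of each infinite size
$\lambda<\kappa$. Suppose that $\kappa=\sup_n\lambda_n$ with
$\omega\leq\lambda_n<\kappa$. Take an infinite $\varepsilon$-sparse set
$\{y_n:n<\omega\}\subseteq V\cap Y$, for some $\varepsilon>0$. Then take a sparse
subset of $V\cap Y\cap N_{\varepsilon/3}(y_n)$ of size $\lambda_n$ for each $n$. The
union of these sets has size $\kappa$ and no limit point. The claim is proved.

Next, $Y$ is a $\kappa$-core. It has no isolated points. So for $y\in Y$ and an open
neighbourhood $V$ of $y$, there are disjoint open sets
$A_n\subseteq(V\cap N_{2^{-n}}(y))\setminus\{y\}$ that meet $Y$. By the claim, choose
distinct points $z_{n\xi}\in A_n\cap Y$, for $\xi<\kappa$, forming a set with no limit
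point. The set $D$ of all the $z_{n\xi}$ has $\did D=\{y\}$, and it is partitioned by
the $\kappa$ sequences $(z_{n\xi})_{n<\omega}$, each converging to $y$.

Now let $\Theta$ be maximal $\KD$-consistent. By the claim, we can index a census by a
set $Z\subseteq Y$ with no limit point in $X$. Proposition~\ref{prop:forest} and the
truth lemma show that $\Theta$ is satisfiable in $X$. So (1) holds.
\end{proof}

For example, the product $\kappa^\omega$ of discrete spaces satisfies (3), while no
separable space does.

\section{Arbitrary spaces with $\forall$ and $\Box$}\label{sec:all}

We return to a countable set of atoms and drop the assumption on dimension. In this
section, $X$ is any dense-in-itself metric space.

\subsection{Topology}

We quote one result, which does not need 0-dimensionality.

\begin{fact}[{\cite[lemma 4.2]{GH}}]\label{fact:net}
Every open subset $G$ of a dense-in-itself metric space has disjoint subsets
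$I_0,I_1$ with $\did I_0=\did I_1=\cl G\setminus G$.
\end{fact}

These sets contain none of their limit points. So they are discrete, and hence
nowhere dense. From the fact we get a relative form of the dissection lemma of
\cite{MT}.

\begin{lemma}\label{lem:dissect}
Let $G\subseteq X$ be open and $Z\subseteq G$ nowhere dense. Then $G$ is the disjoint
union of a set $B\supseteq Z$ and two open sets $G^0,G^1$, with
$B\subseteq\cl G^0\cap\cl G^1$.
\end{lemma}

\begin{proof}
We may assume that $G\neq\emptyset$. Work in the subspace $G$, and replace $Z$ by its
closure there. The set $H=G\setminus Z$ is open and dense, so it has disjoint subsets
$I_0,I_1$ with $\did I_0=\did I_1=Z$. They are closed in the metric space $H$, so they
have disjoint open neighbourhoods $U_0,U_1\subseteq H$.

Put $G^0=\intr\cl U_0$ and $G^1=G\setminus\cl U_0$. Then $\cl G^0=G\setminus G^1$ and
$\cl G^1=G\setminus G^0$. So $B=G\setminus(G^0\cup G^1)$ equals
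$\cl G^0\cap\cl G^1$. It includes $Z$, because $I_j\subseteq U_j\subseteq G^j$ for
$j=0,1$.
\end{proof}

\subsection{From continuous maps to faithful ones}

We use the notation of \S\ref{sec:types} for a system $\SU_c$. The next lemma is an
instance of Michael's 0-dimensional selection theorem \cite{Mic}, but it is easily
proved directly.

\begin{lemma}\label{lem:select}
For each formula $\varphi$, there is a continuous $\sigma_\varphi:S\to S$ such that
$\Gamma\mathrel R\sigma_\varphi(\Gamma)$ for all $\Gamma$, and
$\varphi\in\sigma_\varphi(\Gamma)$ whenever $\di\varphi\in\Gamma$.
\end{lemma}

\begin{proof}
Enumerate the formulas as $\psi_0,\psi_1,\ldots$, with $\psi_0=\varphi$. Given
$\Gamma$, put $\chi_0=\top$. Let $\chi_{k+1}$ be $\chi_k\wedge\psi_k$ if
$\di(\chi_k\wedge\psi_k)\in\Gamma$, and $\chi_k\wedge\neg\psi_k$ otherwise.
Inductively, $R(\Gamma)$ meets every $\wh{\chi_k}$. So by compactness it has a member
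containing all the $\chi_k$. This member is unique, and we call it
$\sigma_\varphi(\Gamma)$. Whether it contains $\psi_k$ is decided by the membership in
$\Gamma$ of finitely many formulas, so $\sigma_\varphi$ is continuous.
\end{proof}

\begin{proposition}\label{prop:lift}
Let $G\subseteq X$ be open, $u:G\to S$ continuous, and $D\subseteq G$ nowhere dense.
There is a faithful $f:G\to S$ such that $u(x)\mathrel Rf(x)$ for all $x\in G$, and
$f(x)=u(x)$ for all $x\in D$.
\end{proposition}

\begin{proof}
Fix a metric $\rho$ for $S$. List the formulas as $\varphi_0,\varphi_1,\ldots$, with
each occurring infinitely often.

\step1 We define open sets $G_n$, continuous maps $u_n:G_n\to S$, and nowhere dense
sets $D_n\subseteq G_n$, starting with $G_0=G$, $u_0=u$ and $D_0=D$.

Given these for $n$, the metric $d(x,y)+\rho(u_n(x),u_n(y))$ induces the original
topology on $G_n$. Let $Z_n\subseteq G_n$ be a maximal $2^{-n}$-sparse set for this
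metric. It is discrete, so nowhere dense. Use lemma~\ref{lem:dissect} to divide $G_n$
into a set $B_n\supseteq D_n\cup Z_n$ and open sets $G_n^0,G_n^1$. Put
\[
G_{n+1}=G_n^0\cup G_n^1,\qquad
u_{n+1}=\begin{cases}u_n&\text{on }G_n^0,\\
\sigma_{\varphi_n}\circ u_n&\text{on }G_n^1.\end{cases}
\]
By fact~\ref{fact:net}, each $G_n^j$ has a nowhere dense subset whose closure includes
$\cl G_n^j\setminus G_n^j$, and hence $B_n$. Let $D_{n+1}$ be the union of these two
subsets. Since $D_{n+1}\subseteq B_{n+1}$, we will have
\begin{equation}\label{e:approach}
B_n\subseteq\cl(B_{n+1}\cap G_n^j)\qquad(j=0,1).
\end{equation}

\step2 Put $f=u_n$ on $B_n$. For $x\in\bigcap_nG_n$, let $f(x)$ be a cluster point of
$(u_n(x))$. Then $f=u$ on $D$. Because $R$ is reflexive, transitive and closed,
\begin{equation}\label{e:up}
u_n(x)\mathrel Rf(x)\qquad\text{for all $n$ and all }x\in G_n.
\end{equation}

Forth follows at once. If $\Box\varphi\in f(x)$, then $\Box\varphi\in u_n(x)$ for some
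$n$ with $x\in G_n$. The set $\{y\in G_n:\Box\varphi\in u_n(y)\}$ is an open
neighbourhood of $x$, and it is included in $f_\varphi$ by \eqref{e:up}.

\step3 For back, fix $\varphi$ and put $E_n=\{x\in B_n:\di\varphi\in u_n(x)\}$. By
\eqref{e:approach} and the continuity of $u_n$, every point of $E_n$ is in the closure
of each of the sets
\[
A^j_n=\{y\in B_{n+1}\cap G_n^j:\di\varphi\in u_n(y)\}\qquad(j=0,1).
\]
We always have $A^0_n\subseteq E_{n+1}$, and if $\varphi_n=\varphi$ then
$A^1_n\subseteq f_\varphi$. Since $\varphi_n=\varphi$ for arbitrarily large $n$, it
follows that $E_n\subseteq\cl f_\varphi$ for every $n$. This is back at the points of
the sets $B_n$.

Finally, let $x\in\bigcap_nG_n$ and $\di\varphi\in f(x)$. By \eqref{e:up},
$\di\varphi\in u_n(x)$ for all $n$. Choose $z_n\in Z_n$ with
$d(x,z_n)+\rho(u_n(x),u_n(z_n))<2^{-n}$. As $S$ is compact and $\wh{\di\varphi}$ is
clopen, there is $\delta>0$ such that every type within $\delta$ of a member of
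$\wh{\di\varphi}$ is itself a member. So $z_n\in E_n\subseteq\cl f_\varphi$ for all
large $n$. Since $z_n\to x$, we get $x\in\cl f_\varphi$.
\end{proof}

\subsection{The classification}

\begin{theorem}\label{thm:main}
Let $X$ be a dense-in-itself metric space, and let $c=c(X)$. The following are
equivalent.
\begin{enumerate}
\item The system $\SU_c$, which is sound over $X$, is strongly complete over $X$.
\item $\LU$ is compact over $X$.
\item $X$ maps densely into every compact metric space $K$ with $c(K)\leq c$.
\end{enumerate}
\end{theorem}

\begin{proof}
Soundness shows that (1) implies (2).

\medskip\noindent\textbf{(2) implies (3).}
Let $(U_i:i<\omega)$ list a base of non-empty open sets for $K$. Take distinct atoms
$p_i$, and let $\Sigma_K$ consist of the formulas
\begin{itemize}
\item $\exists p_i$ and $\forall(p_i\to\Box p_i)$, for all $i$;
\item $\forall\neg(p_i\wedge p_j)$, whenever $U_i\cap U_j=\emptyset$;
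\item $\forall\bigvee_{i\in I}p_i$, whenever $I$ is finite and
$\bigcup_{i\in I}U_i=K$.
\end{itemize}

We check that finite subsets of $\Sigma_K$ are satisfiable in $X$. Fix $n$. Let $P$ be
the finite set of all patterns $\{i<n:z\in U_i\}$, for $z\in K$. Give $P$ the topology
generated by the sets $P_i=\{a\in P:i\in a\}$. It is a continuous image of $K$, so
$c(P)\leq c$. Partition $X$ into $c(P)$ non-empty clopen pieces, one for each component
of $P$.

A finite connected space is path connected. So each component of $P$ is the image of a
path, and is already the image of some finite subset of $[0,1]$ under that path. Each
piece of $X$ is infinite, so by Tietze's theorem it has a continuous map to $[0,1]$
whose range includes this finite subset. Composing gives a continuous surjection
$e:X\to P$. The assignment $p_i\mapsto e^{-1}(P_i)$ satisfies all the formulas of
$\Sigma_K$ whose atoms are among $p_0,\ldots,p_{n-1}$.

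By (2), some assignment $h$ into $X$ satisfies $\Sigma_K$. For $x\in X$, consider the
family $\{U_i:x\in h(p_i)\}$. Any two of its members meet. It has members of
arbitrarily small diameter, since $K$ has finite covers by small basic sets. As $K$ is
complete, the closures of the members have exactly one common point, $g(x)$.

Each $h(p_i)$ is open and non-empty, and $g(h(p_i))\subseteq\cl U_i$. Openness makes
$g:X\to K$ continuous, and non-emptiness makes its image dense.

\medskip\noindent\textbf{(3) implies (1).}
Let $\Sigma$ be $\SU_c$-consistent.

\step1 After renaming atoms, we may suppose that some atom $p$ does not occur in
$\Sigma$. The set $\{\exists p\}\cup\{\forall(p\to\sigma):\sigma\in\Sigma\}$ is
consistent. For if the part coming from a finite $\Sigma_0\subseteq\Sigma$ were
refutable, then substituting $\bigwedge\Sigma_0$ for $p$ would refute $\Sigma_0$.
Extend this set to a maximal consistent set $\Theta$.

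Now $\wh p$ is non-empty, and all its members include $\Sigma$. So by the truth lemma,
it suffices to find a faithful $f:X\to S$ with dense image.

\step2 Regard $S$ as a closed subset of $[0,1]$, and define
\[
K=\{((1-t)\Gamma,\ t\Delta,\ t):\Gamma\mathrel R\Delta,\ 0\leq t\leq1\}\subseteq\R^3.
\]
So $K$ has a line segment from $(\Gamma,0,0)$ to $(0,\Delta,1)$ for each pair in $R$.
It is compact because $R$ is closed.

We show that $c(K)\leq c$. If not, then $c$ is finite and $K$ has disjoint non-empty
clopen subsets $K_0,\ldots,K_c$. Each is a union of segments. So the sets
$\{\Gamma\in S:(\Gamma,0,0)\in K_i\}$ are disjoint, non-empty and clopen; write them as
$\wh{\varphi_i}$. If $\Gamma\mathrel R\Delta$, then the segments for $(\Gamma,\Delta)$
and $(\Delta,\Delta)$ share an endpoint, so $\varphi_i\in\Gamma$ iff
$\varphi_i\in\Delta$. Hence $\di\varphi_i\to\Box\varphi_i$ belongs to every type. This
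contradicts axiom~\eqref{e:comp}.

\step3 By (3), there is a continuous map $(g_1,g_2,t):X\to K$ with dense image. We
obtain continuous maps into $S$,
\[
u=g_1/(1-t)\ \text{ on }\{x:t(x)<1\},\qquad v=g_2/t\ \text{ on }\{x:t(x)>0\},
\]
and $u(x)\mathrel Rv(x)$ wherever both are defined. Partition $X$ into
\[
U=\{x:t(x)<1/2\},\qquad B=\cl U\setminus U,\qquad V=X\setminus\cl U.
\]
Note that $t=1/2$ on $B$, and $t\geq1/2$ on $V$.

List the formulas $\psi$ with $\wh\psi\neq\emptyset$ as $\psi_0,\psi_1,\ldots$. The
points $((1-s)\Gamma,s\Delta,s)$ of $K$ with $\psi_k\in\Gamma$ and
$2^{-k-2}<s<2^{-k-1}$ form a non-empty open subset of $K$. So there is $x_k\in U$ with
$\psi_k\in u(x_k)$ and $2^{-k-2}<t(x_k)<2^{-k-1}$. The $x_k$ form a discrete subspace,
which is therefore nowhere dense. By fact~\ref{fact:net}, there is also a nowhere dense
$I\subseteq U$ with $\did I=B$.

\step4 On $U$, define $f$ by applying proposition~\ref{prop:lift} to $u$, with
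$D=I\cup\{x_k:k<\omega\}$. On $V$, apply it to $v$, with $D=\emptyset$. On $B$, put
$f=u$. Then $f(X)$ is dense in $S$, because $\psi_k\in f(x_k)$. The map $f$ is faithful
on the open sets $U$ and $V$. Moreover, $u(y)\mathrel Rf(y)$ wherever $u(y)$ is
defined; for $y\in V$ this follows from $u(y)\mathrel Rv(y)\mathrel Rf(y)$.

Let $x\in B$. If $\Box\varphi\in f(x)=u(x)$, then $\Box\varphi\in u(y)$ for all $y$
near $x$, and all these $y$ lie in $f_\varphi$. If $\di\varphi\in f(x)$, then all points
$y\in I$ sufficiently near $x$ have $\di\varphi\in u(y)=f(y)$, and so lie in
$\cl f_\varphi$. As $x\in\cl I$, we get $x\in\cl f_\varphi$. So $f$ is faithful at $x$
too.
\end{proof}

For the applications we need Waraszkiewicz's theorem \cite{War}: \emph{no continuum
maps continuously onto every continuum.}

\begin{corollary}\label{cor:main}
Let $X$ be a dense-in-itself metric space.
\begin{enumerate}
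\item S4U is strongly complete over $X$ iff $X$ maps densely into $\C$.
\item $\LU$ is compact over $X$ iff either $X$ maps densely into $\C$, or $X$ has
finitely many components and each maps densely into every continuum.
\item If $X$ is compact, then $\LU$ is compact over $X$ iff $X$ has uncountably many
components.
\item If $X$ is locally connected, then $\LU$ is compact over $X$ iff $X$ has infinitely
many components.
\end{enumerate}
There is also a connected dense-in-itself metric space over which S4UC is sound and
strongly complete.
\end{corollary}

\begin{proof}
(1) Either side implies $c(X)=\infty$. For the left side, this is because S4U does not
prove the schemes \eqref{e:comp}, which fail over $\C$. When $c(X)=\infty$,
condition~(3) of the theorem says just that $X$ maps densely into $\C$, since $\C$ maps
onto every compact metric space.

(2) It remains to consider finite $c=c(X)$. Given a continuum $L$, apply condition~(3)
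to the disjoint union of $c$ copies of $L$. Each component of $X$ must map densely into
its own copy. Conversely, if $c(K)\leq c$, then the components of $K$ are continua, and
we can map the clopen components of $X$ densely into them, using each at least once.

(3) Continuous images of compact spaces are closed, so Waraszkiewicz's theorem rules out
the second alternative in (2). If $X$ maps onto $\C$, it has uncountably many
components.

Conversely, call a clopen subset of $X$ \emph{large} if it includes uncountably many
components. There are only countably many clopen sets. So a large set includes two
components all of whose clopen neighbourhoods are large. In a compact metric space,
distinct components are separated by a clopen set. Hence every large set splits into two
large sets. If $X$ is large, repeated splitting defines a continuous map into $\C$ with
dense image.

(4) The components of $X$ are open. If there are infinitely many, send each to a single
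point so as to cover a countable dense subset of $\C$.

Otherwise, let $L$ be the closure in $\R^2$ of the graph of $\sin(1/s)$ for
$0<|s|\leq1$, and let $J=\{0\}\times[-1,1]$. The space $L$ is a continuum. Each point of
$J$ has a neighbourhood in $L$ whose connected subsets lie in $J$ if they meet $J$: remove
from $L$ one of the horizontal lines at height $\pm1$. So for a continuous map from a
component of $X$ to $L$, local connectedness makes the preimage of $J$ clopen. The image
therefore lies in $J$ or on one side of $J$, and it is not dense. Now apply (2).

For the last assertion, take a disjoint copy of each non-degenerate subcontinuum of the
Hilbert cube. Choose a point in each copy, and identify all the chosen points to a single
point $b$. Keep the metric within each copy, and put $d(x,y)=d(x,b)+d(b,y)$ for points in
different copies. The resulting space is connected and dense in itself. It retracts onto
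each copy by sending the others to $b$. Every continuum embeds in the Hilbert cube, so the
space maps onto every continuum, and the theorem applies.
\end{proof}

\section{Conclusion}\label{sec:end}

For 0-dimensional dense-in-themselves metric spaces, the logic and the compactness of each
of the six languages are now determined. Theorem~\ref{thm:main} settles compactness for
$\LU$ over all dense-in-themselves metric spaces. Table~\ref{tab:all} lists its main
consequences.

\begin{table}[h]
\centering
\begin{tabular}{ll}
\hline
$X$ & $\LU$ is compact over $X$ iff\\
\hline
compact & $X$ has uncountably many components\\
locally connected & $X$ has infinitely many components\\
connected & $X$ maps densely into every continuum\\
with infinitely many components & $X$ maps densely into the Cantor set\\
\hline
\end{tabular}
\caption{Compactness of $\LU$ over a dense-in-itself metric space $X$.}\label{tab:all}
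\end{table}

For the five stronger languages, we have no classification beyond dimension~0.
Condition~(3) of theorem~\ref{thm:main} is necessary for each of them. For the languages
with $\bod$, so is non-compactness of $X$ \cite[theorem 5.1]{GH}. These two conditions
together are not sufficient.

\begin{example}
The disjoint union $X$ of $\C$ and $\R$ is not compact, and it maps onto $\C$. In
$\Lang^\forall_{\bod}$ we can say that atoms $p_0,p_1,\ldots$ define disjoint clopen sets,
that each of them meets the set defined by an atom $q$, and that this last set has no limit
point. Any finitely many of these statements can be satisfied in $X$. They cannot all be
satisfied: at most one of the clopen sets meets $\R$, so $q$ would hold at infinitely many
points of $\C$.
\end{example}

\begin{problem}
Over which dense-in-themselves metric spaces is $\Lang^\forall_{\bod}$ compact? What about
the languages with $\bdf$ or $\ang n$?
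\end{problem}

The connected space constructed for corollary~\ref{cor:main} is not separable. By
theorem~\ref{thm:main}, the question whether S4UC is sound and strongly complete over some
separable dense-in-itself metric space is now purely topological.

\begin{problem}
Is there a separable connected metric space that maps densely into every continuum?
\end{problem}

\end{document}
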